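\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\,\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hd}{\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sMM}{\mathrm{sMM}}
\newcommand{\KWC}{\mathrm{KWC}}
\newcommand{\sg}{\xrightarrow{sg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The singular limit of the Kobayashi--Warren--Carter energy]{A short proof of the singular limit of the Kobayashi--Warren--Carter energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Giga, Okamoto, Sakakibara and Uesaka which identifies the Gamma limit of the Kobayashi--Warren--Carter energy under the sliced graph convergence in any dimension.
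The lower bound comes from two elementary estimates on a line and one localization lemma.
The recovery sequence is a profile of finite width laid over finitely many flat pieces, and its energy is computed by dominated convergence.
The potential need only be continuous, non-negative and zero at the well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kobayashi--Warren--Carter energy couples a weighted total variation with a single-well Modica--Mortola functional.
On a bounded domain $\Omega\subset\R^N$ it reads
\begin{align}
 E^\eps_\KWC(u,v)&:=\int_\Omega\alpha(v)\id|Du|+E^\eps_\sMM(v),\label{EKWC}\\
 E^\eps_\sMM(v)&:=\int_\Omega\Bigl\{\frac\eps2|\nabla v|^2+\frac1{2\eps}F(v)\Bigr\}\id\mathcal L^N\notag
\end{align}
for $u\in BV(\Omega)$ and $v\in H^1(\Omega)$.
Throughout the paper we assume only that
\begin{equation}\label{HYP}
 \alpha,F\in C(\R),\qquad \alpha\ge0,\qquad F\ge0,\qquad F(1)=0.
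\end{equation}
The model case $\alpha(v)=v^2$, $F(v)=(v-1)^2$ comes from the description of grain boundaries in \cite{KWC}.

As $\eps\to0$, the function $v$ may form thin spikes along hypersurfaces.
Their heights affect the energy but leave no trace in the $L^1$ limit.
Giga, Okamoto and Uesaka \cite{GOU} recorded these heights in one dimension by using the convergence of graphs.
Giga, Okamoto, Sakakibara and Uesaka \cite{GOSU} treated every dimension by asking for the convergence of graphs along lines, which they named the sliced graph convergence.
The limit of $v$ is then a set-valued function $\Xi=[\xi^-,\xi^+]$, equal to $\{1\}$ outside a countably $N-1$ rectifiable set $\Sigma$.
Their main result \cite[Theorem 14]{GOSU} states that the Gamma limit is
\begin{align}
 E^0_\KWC(u,\Xi)&:=\alpha(1)|Du|(\Omega\setminus J_u)+\int_{J_u}\alpha_\Xi\,|u^+-u^-|\id\Hd+E^0_\sMM(\Xi),\label{E0}\\
 E^0_\sMM(\Xi)&:=\int_\Sigma g_\Xi\id\Hd.\notag
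\end{align}
Here $J_u$ is the jump set of $u$, the functions $u^\pm$ are the traces of $u$ on it, and
\[
 \alpha_\Xi(z):=\min_{\tau\in\Xi(z)}\alpha(\tau),\qquad
 g_\Xi(z):=2\int_{\xi^-(z)}^{\xi^+(z)}\sqrt{F(\tau)}\id\tau.
\]
In their notation, $g_\Xi=2\{G(\xi^-)+G(\xi^+)\}$ with $G(\sigma)=|\int_1^\sigma\sqrt F\id\tau|$.

Our purpose is to give a simpler proof of this theorem, restated below as Theorem~\ref{MAIN}.
No result of \cite{GOU} or \cite{GOSU} is used.
The tools taken from elsewhere are textbook facts, which are listed in Section~\ref{STOOL}.

For the lower bound, \cite{GOSU} appeals to the one-dimensional theory of \cite{GOU}, which rests on unfolding graphs by arc length.
It then estimates the total variation separately near $\Sigma$ and away from $\Sigma$, and joins the estimates by rectangular divisions.
We keep the first two terms of \eqref{E0} together as the single integral $\int_\Omega\alpha_\Xi\id|Du|$.
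On a line, its lower bound follows from the lower semicontinuity of the total variation on superlevel sets of the weight.
One localization lemma then takes both terms of \eqref{EKWC} from lines to $\Omega$.

For the upper bound, \cite{GOSU} glues exact optimal profiles to linear pieces and composes the result with a signed distance.
The energy is evaluated through the co-area formula, the Minkowski content and integrations by parts.
That argument needs $F'(v)(v-1)\ge0$ and $E^0_\sMM(\Xi)<\infty$, although the main theorem is stated without these conditions.
We use one profile of finite width, composed with the vertical height over a graph and multiplied by a cutoff.
After stretching the vertical variable, dominated convergence gives the energy.
The preliminary approximation of $\Xi$ is pointwise and involves no energy estimate.
Neither of the two extra conditions is needed.

Several ingredients are borrowed.
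The reduction to finitely many flat compact pieces with constant $\xi^\pm$ is an idea of \cite{GOSU}, and so is the shift that places a minimizer of $\alpha$ on each piece.
The bound of the energy density from below by $\sqrt{F(v)}|\nabla v|$ is the classical one of Modica and Mortola \cite{MM,M}.
Profiles with speed $\sqrt{F+\kappa}$ go back to Modica \cite{M}, and they are used for the one-dimensional Kobayashi--Warren--Carter energy in \cite[Lemma 9]{GKOS}.
Slicing is the standard method for the Ambrosio--Tortorelli functional \cite{AT,FL}.
Our localization lemma is a special case of the lemma on the supremum of a family of measures; see \cite{Br}.

When $v$ is tracked only in $L^1$, the Gamma limit of energies of the type \eqref{EKWC} was found by Alicandro, Braides and Shah \cite{ABS}.
The energy obtained by minimizing \eqref{E0} in $\Xi$ has recently been studied in connection with image segmentation \cite{GKKS,GKOS}.
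Compactness for the sliced graph convergence is not part of the theorem, and we do not discuss it.

Section~\ref{SSG} fixes the notion of convergence and collects the tools.
The lower bound is proved in Section~\ref{SLSC}, and recovery sequences are built in Section~\ref{SREC}.
Section~\ref{SKWC} contains the main theorem and compares its formulation with that of \cite{GOSU}.

\section{Sliced graph convergence}\label{SSG}

\subsection{The definition of the convergence}

Let $\nu\in S^{N-1}$, and let $\Omega_\nu$ be the orthogonal projection of $\Omega$ to $\nu^\perp$.
A \emph{slice} in the direction $\nu$ is a set $\ell=\ell_x=\Omega\cap(x+\R\nu)$ with $x\in\Omega_\nu$.
We identify it with an open subset of $\R$.
The words ``almost every slice'' and the symbol $\mathrm dx$ refer to $\mathcal L^{N-1}$ on $\Omega_\nu$.
An $\Hd$-null set misses almost every slice, because projections do not increase $\Hd$.

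For a function $\Gamma$ on $\Omega$ whose values are non-empty subsets of $\R$, put
\[
 \gr_\ell\Gamma:=\{(z,\tau)\mid z\in\ell,\ \tau\in\Gamma(z)\}.
\]
A real-valued function $v$ is identified with $z\mapsto\{v(z)\}$.
A function in $H^1(\Omega)$ is always taken in its precise representative.
This is the limit of the averages over balls, which exists $\Hd$-a.e.; we set it equal to $0$ elsewhere.

Fix a countable dense set $D=\{\nu_j\}$ in $S^{N-1}$.
With $d_H$ the Hausdorff distance, and with $h/(1+h)=1$ for $h=\infty$, define
\begin{gather*}
 d_\nu(\Gamma,\Gamma'):=\int_{\Omega_\nu}\frac{h(x)}{1+h(x)}\id x,\qquad
 h(x):=d_H(\gr_{\ell_x}\Gamma,\gr_{\ell_x}\Gamma'),\\
 d_D(\Gamma,\Gamma'):=\sum_j2^{-j}\frac{d_{\nu_j}(\Gamma,\Gamma')}{1+d_{\nu_j}(\Gamma,\Gamma')}.
\end{gather*}
All our functions have Borel graphs, and this makes $h$ measurable.
Indeed, $d_H(A,B)$ is the supremum of $|\dist(q,A)-\dist(q,B)|$ over rational points $q$, and $\{x\mid\dist(q,\gr_{\ell_x}\Gamma)<r\}$ is a projection of a Borel set.

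The \emph{sliced graph convergence} $\Gamma_k\sg\Gamma$ means that $d_D(\Gamma_k,\Gamma)\to0$.
By dominated convergence, it holds if the graphs converge on almost every slice in each direction of $D$.
Conversely, the graphs converge on almost every such slice if $\sum_kd_D(\Gamma_k,\Gamma)<\infty$.
We recall that, for non-empty subsets of a fixed bounded set, $d_H(A_k,A)\to0$ is equivalent to the following two conditions:
\begin{enumerate}
\item[(H1)] every point of $A$ is the limit of a sequence $q_k\in A_k$;
\item[(H2)] every cluster point of a sequence $q_k\in A_k$ lies in $\overline A$.
\end{enumerate}

The class $\mathcal A_0$ of admissible limits consists of the functions $\Xi=[\xi^-,\xi^+]$ with the following properties.
The functions $\xi^\pm$ are real-valued and $\Hd$-measurable, and $\xi^-\le1\le\xi^+$.
The set $\Sigma=\{z\mid\Xi(z)\ne\{1\}\}$ is countably $N-1$ rectifiable.
Finally, on almost every slice $\ell$ in each direction of $D$, the set $\gr_\ell\Xi$ is bounded and is closed in $\ell\times\R$.
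Replacing $\Xi$ by $\{1\}$ on an $\Hd$-null set changes neither the distances nor the energies, so we assume that $\xi^\pm$ are Borel functions.

\subsection{Standard tools}\label{STOOL}

A \emph{$\delta$-flat graph} is a set which, in suitable orthonormal coordinates, has the form $\{(y,p(y))\mid y\in\R^{N-1}\}$ with $p\in C^1(\R^{N-1})$ and $|\nabla p|\le\delta$.
In the following list, $\Sigma\subset\Omega$ is any countably $N-1$ rectifiable Borel set and $f\ge0$ is any Borel function.

\begin{enumerate}
\item[(T1)] Up to an $\Hd$-null set, $\Sigma$ is covered by countably many $C^1$ hypersurfaces \cite[Lemma 11.1]{Sim}, and hence by countably many $\delta$-flat graphs for any given $\delta>0$.
Thus $\Hd$ is $\sigma$-finite on $\Sigma$, and $\Sigma$ has a Borel unit normal $n_\Sigma$.

\item[(T2)] The area formula \cite[Theorem 2.91]{AFP} for the projection to $\nu^\perp$ reads
\[
 \int_\Sigma f\,|n_\Sigma\cdot\nu|\id\Hd=\int_{\Omega_\nu}\sum_{z\in\Sigma\cap\ell_x}f(z)\id x.
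\]

\item[(T3)] Let $u\in BV(\Omega)$ and write $Du=n_u|Du|$ with $|n_u|=1$.
The measure $|Du|$ vanishes on $\Hd$-null sets and on $\Sigma\setminus J_u$, and it equals $|u^+-u^-|\Hd$ on $J_u$ \cite[Sections 3.7 and 3.9]{AFP}.
The restriction $u_x$ of $u$ to $\ell_x$ is in $BV(\ell_x)$ for a.e.\ $x$, and by \cite[Theorems 3.103 and 3.107]{AFP},
\[
 \int_\Omega f\,|n_u\cdot\nu|\id|Du|=\int_{\Omega_\nu}\int_{\ell_x}f\id|Du_x|\id x.
\]

\item[(T4)] A function $v\in H^1(\Omega)$ is locally absolutely continuous on almost every slice, with derivative $\nabla v\cdot\nu$ \cite[Section 4.9.2]{EG}.

\item[(T5)] Let $\omega$ be a $\sigma$-finite Borel measure on $\Omega$ and let $c<\omega(\Omega)$.
If countably many Borel sets cover $\omega$-almost all of $\Omega$, then there are finitely many disjoint compact sets, each inside one of them, of total measure greater than $c$.
To see this, make the Borel sets disjoint and use inner regularity.
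\end{enumerate}

\section{Lower semicontinuity}\label{SLSC}

\subsection{Liminf inequality}

Each term of the energy has its own lower bound.

\begin{theorem}\label{INF}
Let $u_\eps,u\in BV(\Omega)$, $v_\eps\in H^1(\Omega)$ and $\Xi\in\mathcal A_0$.
If $u_\eps\to u$ in $L^1(\Omega)$ and $v_\eps\sg\Xi$, then
\[
 \liminf_{\eps\to0}\int_\Omega\alpha(v_\eps)\id|Du_\eps|\ge\int_\Omega\alpha_\Xi\id|Du|,
 \qquad
 \liminf_{\eps\to0}E^\eps_\sMM(v_\eps)\ge E^0_\sMM(\Xi).
\]
\end{theorem}

\subsection{Estimates on a slice and localization}

In the first lemma, all functions and derivatives are taken on one slice.

\begin{lemma}\label{LINE}
Let $\ell$ be a slice such that $\Sigma\cap\ell$ has length zero and $\gr_\ell\Xi$ is bounded and closed in $\ell\times\R$.
Let $v_k$ be locally absolutely continuous on $\ell$, with $d_H(\gr_\ell v_k,\gr_\ell\Xi)\to0$.
Let $u_k,u\in BV(\ell)$ and $u_k\to u$ in $L^1(\ell)$.
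Then, for every open set $I\subset\ell$,
\begin{align}
 \liminf_{k\to\infty}\int_I\alpha(v_k)\id|Du_k|&\ge\int_I\alpha_\Xi\id|Du|,\label{L1}\\
 \liminf_{k\to\infty}\int_I\sqrt{F(v_k)}\,|v_k'|\id t&\ge\sum_{z\in\Sigma\cap I}g_\Xi(z).\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Since the limit graph is bounded and closed in $\ell\times\R$, we have
\begin{equation}\label{UP}
 \dist\bigl(v_k(z_k),\Xi(z)\bigr)\to0\quad\text{whenever }z_k\to z\text{ in }\ell.
\end{equation}

Fix $c>0$, and let $O_m$ be the interior of $\{z\in I\mid\alpha(v_k(z))>c\text{ for all }k\ge m\}$.
These open sets increase with $m$.
They cover $I\cap\{\alpha_\Xi>c\}$.
Indeed, if $z\in I$ lies in none of them, there are $k_m\to\infty$ and $z_m\to z$ with $\alpha(v_{k_m}(z_m))\le c$, and then $\alpha_\Xi(z)\le c$ by \eqref{UP}.
The total variation is lower semicontinuous on open sets, so
\[
 \liminf_{k\to\infty}|Du_k|\bigl(I\cap\{\alpha(v_k)>c\}\bigr)
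 \ge\sup_m|Du|(O_m)\ge|Du|\bigl(I\cap\{\alpha_\Xi>c\}\bigr).
\]
Integrating over $c\in(0,\infty)$ and using Fatou's lemma, we obtain \eqref{L1}.

Next take finitely many points of $\Sigma\cap I$.
Enclose them in disjoint closed intervals contained in $I$, one for each point, with endpoints outside $\Sigma$.
Let $[s,s']$ be the interval around $z$, and put $f_k=\int_1^{v_k}\sqrt F\id\tau$.
Then
\[
 \int_s^{s'}\sqrt{F(v_k)}\,|v_k'|\id t=\int_s^{s'}|f_k'|\id t
 \ge2\osc_{[s,s']}f_k-|f_k(s')-f_k(s)|,
\]
because a closed loop in $\R$ is at least twice as long as its range.
By \eqref{UP}, both $f_k(s)$ and $f_k(s')$ tend to $0$.
By (H1), the points $(z,\xi^\pm(z))$ are limits of points on the graphs of $v_k$, so $\liminf_k2\osc_{[s,s']}f_k\ge g_\Xi(z)$.
Summing over the intervals and taking the supremum over the finite sets of points gives \eqref{L2}.
\end{proof}

The second lemma removes the directional factor that slicing introduces.

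\begin{lemma}\label{LOC}
Let $\mu_k$ and $\omega$ be Borel measures on $\Omega$, with $\omega$ $\sigma$-finite, and let $n$ be a Borel field of unit vectors.
Assume that
\begin{equation}\label{DIR}
 \liminf_{k\to\infty}\mu_k(A)\ge\int_A|n\cdot\nu|\id\omega
 \quad\text{for all open }A\subset\Omega\text{ and all }\nu\in D.
\end{equation}
Then $\liminf_k\mu_k(\Omega)\ge\omega(\Omega)$.
\end{lemma}

\begin{proof}
Let $0<\theta<1$ and $c<\omega(\Omega)$.
The sets $\{|n\cdot\nu|>\theta\}$ with $\nu\in D$ cover $\Omega$.
By (T5), there are finitely many disjoint compact sets $K_i\subset\{|n\cdot\nu^i|>\theta\}$, with $\nu^i\in D$, such that $\sum_i\omega(K_i)>c$.
Choose disjoint open sets $A_i$ with $K_i\subset A_i\subset\Omega$.
Then
\[
 \liminf_k\mu_k(\Omega)\ge\sum_i\liminf_k\mu_k(A_i)\ge\theta\sum_i\omega(K_i)\ge\theta c.
\]
Now let $\theta\uparrow1$ and $c\uparrow\omega(\Omega)$.
\end{proof}

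\subsection{Proof of liminf inequality}

\begin{proof}[Proof of Theorem~\ref{INF}]
For either inequality, choose $\eps_k\to0$ along which the lower limit is attained, and write $u_k=u_{\eps_k}$, $v_k=v_{\eps_k}$.
After passing to a subsequence,
\[
 \sum_k\bigl\{\|u_k-u\|_{L^1(\Omega)}+d_D(v_k,\Xi)\bigr\}<\infty.
\]
By Fubini's theorem, (T3) and (T4), Lemma~\ref{LINE} applies on almost every slice in each direction $\nu\in D$.
Let $A\subset\Omega$ be open.
Using (T3), Fatou's lemma and \eqref{L1}, we find
\begin{align*}
 \liminf_k\int_A\alpha(v_k)\id|Du_k|
 &\ge\liminf_k\int_{\Omega_\nu}\int_{A\cap\ell_x}\alpha(v_k)\id|D(u_k)_x|\id x\\
 &\ge\int_{\Omega_\nu}\int_{A\cap\ell_x}\alpha_\Xi\id|Du_x|\id x
 =\int_A|n_u\cdot\nu|\,\alpha_\Xi\id|Du|.
\end{align*}
The energy density $e_k=\frac{\eps_k}2|\nabla v_k|^2+\frac1{2\eps_k}F(v_k)$ is at least $\sqrt{F(v_k)}\,|\nabla v_k\cdot\nu|$.
So Fubini's theorem, Fatou's lemma, \eqref{L2} and (T2) give
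\[
 \liminf_k\int_Ae_k\id\mathcal L^N
 \ge\int_{\Omega_\nu}\sum_{z\in\Sigma\cap A\cap\ell_x}g_\Xi(z)\id x
 =\int_{\Sigma\cap A}|n_\Sigma\cdot\nu|\,g_\Xi\id\Hd.
\]
These two estimates are \eqref{DIR} for $\omega=\alpha_\Xi|Du|$ and for $\omega=g_\Xi\Hd\lfloor\Sigma$.
Lemma~\ref{LOC} yields both assertions.
\end{proof}

\section{Construction of recovery sequences}\label{SREC}

In this section $\mu$ is a finite Borel measure on $\Omega$ that vanishes on $\Hd$-null sets.
The case needed later is $\mu=|Du|$.

\begin{theorem}\label{SUP}
For every $\Xi\in\mathcal A_0$ there are Lipschitz functions $w_\eps$, $0<\eps<1$, such that $w_\eps\sg\Xi$ and
\[
 \lim_{\eps\to0}\int_\Omega\alpha(w_\eps)\id\mu=\int_\Omega\alpha_\Xi\id\mu,
 \qquad
 \limsup_{\eps\to0}E^\eps_\sMM(w_\eps)\le E^0_\sMM(\Xi).
\]
\end{theorem}

\subsection{Approximation}

We call a set-valued function \emph{$\delta$-simple} if it equals a constant interval $[a_i,b_i]\ni1$ on each of finitely many disjoint compact sets $K_i\subset\Omega$, each contained in a $\delta$-flat graph, and equals $\{1\}$ elsewhere.

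\begin{lemma}\label{APP}
For $\Xi\in\mathcal A_0$ there are $(1/m)$-simple functions $\Xi_m$, $m=1,2,\dots$, such that
\[
 E^0_\sMM(\Xi_m)\le E^0_\sMM(\Xi),\qquad
 \int_\Omega\alpha_{\Xi_m}\id\mu\to\int_\Omega\alpha_\Xi\id\mu,\qquad
 \Xi_m\sg\Xi.
\]
\end{lemma}

\begin{proof}
Since $\Hd\lfloor\Sigma$ is $\sigma$-finite, there is a finite measure $\omega$ with the same null sets.
Round the endpoints of $\Xi$ inward by setting $a=\lceil m\xi^-\rceil/m$ and $b=\lfloor m\xi^+\rfloor/m$, so that $1\in[a,b]\subset\Xi$.
By (T1), almost all of $\Sigma$ is covered by countably many Borel subsets, each lying in a $(1/m)$-flat graph, on which $a$ and $b$ are constant.
By (T5), we can choose finitely many disjoint compact sets, each inside one of these subsets, whose union $\Sigma_m$ satisfies $\omega(\Sigma\setminus\Sigma_m)<2^{-m}$.
Put $\Xi_m=[a,b]$ on $\Sigma_m$ and $\Xi_m=\{1\}$ elsewhere.

The inclusion $\Xi_m\subset\Xi$ gives the first assertion.
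By the Borel--Cantelli lemma, almost every point of $\Sigma$ belongs to $\Sigma_m$ for all large $m$.
Hence the endpoints of $\Xi_m(z)$ converge to those of $\Xi(z)$ for all $z\in\Omega$ outside an $\Hd$-null set $Z$.
As $0\le\alpha_{\Xi_m}\le\alpha(1)$, the second assertion follows by dominated convergence.
Finally, almost every slice in a direction of $D$ misses $Z$ and carries a bounded graph of $\Xi$.
On such a slice, (H1) holds by the convergence of the endpoints, and (H2) holds because $\Xi_m\subset\Xi$.
\end{proof}

\subsection{Recovery sequences}

\begin{lemma}\label{REC}
Let $\Theta$ be $\delta$-simple.
There are Lipschitz functions $w_\eps$ such that $w_\eps\sg\Theta$ and
\[
 \lim_{\eps\to0}\int_\Omega\alpha(w_\eps)\id\mu=\int_\Omega\alpha_\Theta\id\mu,
 \qquad
 \limsup_{\eps\to0}E^\eps_\sMM(w_\eps)\le(1+\delta^2)E^0_\sMM(\Theta)+\delta.
\]
\end{lemma}

\begin{proof}
\textit{Step 1. The construction.}
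Fix $\kappa>0$.
Let $K$ be one of the compact sets of $\Theta$, and let $[a,b]$ be the value of $\Theta$ on it.
Let $\gamma\colon\R\to[a,b]$ be the path that rests at $1$, moves monotonically from $1$ to $a$, from $a$ to $b$ and from $b$ to $1$ with speed $|\gamma'|=\sqrt{F(\gamma)+\kappa}$, and then rests at $1$ again.
On each leg, $\gamma$ is the inverse of a primitive of $\pm(F+\kappa)^{-1/2}$, so the trip takes finite time.
Since $\gamma$ is onto, we may shift time so that $\gamma(0)$ minimizes $\alpha$ on $[a,b]$.
Then $\gamma$ is Lipschitz, $\gamma=1$ outside some interval $(-L,L)$, and
\begin{equation}\label{PRO}
 F(\gamma)\le|\gamma'|^2\ \text{ a.e.},\qquad
 \int_\R|\gamma'|^2\id s=2\int_a^b\sqrt{F+\kappa}\id\tau.
\end{equation}

Choose coordinates $z=(y,t)$ in which $K=\{(y,p(y))\mid y\in K'\}$, with $K'$ compact, $p\in C^1(\R^{N-1})$ and $|\nabla p|\le\delta$.
Define
\begin{equation}\label{W}
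 \rho(z)=t-p(y),\quad
 \chi_\eps(z)=\Bigl(1-\frac{\dist(z,K)}{\sqrt\eps}\Bigr)_+,\quad
 w_\eps=1+\chi_\eps\bigl(\gamma(\rho/\eps)-1\bigr).
\end{equation}
This is a Lipschitz function with values in $[a,b]$, equal to $1$ outside the $\sqrt\eps$-neighborhood of $K$.
If $\Theta$ has several compact sets, we add up the corresponding functions $w_\eps-1$.
For small $\eps$ their supports are disjoint and lie in $\Omega$, so each piece can be examined separately.

We have $w_\eps=\gamma(0)$ on $K$, while $w_\eps(z)=1$ for small $\eps$ if $z\notin K$.
Thus $\alpha(w_\eps)\to\alpha_\Theta$ boundedly at every point, and the integrals with respect to $\mu$ converge.

\smallskip\noindent
\textit{Step 2. The energy.}
Substitute $z=(y,p(y)+\eps s)$, so that $\rho=\eps s$ and $\mathrm d\mathcal L^N=\eps\id y\id s$.
Then
\[
 E^\eps_\sMM(w_\eps)=\frac12\iint\bigl\{|\eps\nabla w_\eps|^2+F(w_\eps)\bigr\}\id y\id s.
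\]
Moreover $|\eps\nabla w_\eps-\chi_\eps\gamma'(s)\nabla\rho|\le(b-a)\sqrt\eps$ a.e., because $|\nabla\chi_\eps|\le1/\sqrt\eps$.
The integrand is therefore bounded uniformly in $\eps$.
It vanishes unless $|s|\le L$ and $\dist(y,K')\le\sqrt\eps$, and for $y\in K'$ we have $\chi_\eps\ge1-\sqrt\eps|s|\to1$.
By dominated convergence, \eqref{PRO} and the inequality $\mathcal L^{N-1}(K')\le\Hd(K)$,
\begin{align*}
 \lim_{\eps\to0}E^\eps_\sMM(w_\eps)
 &=\frac12\int_{K'}\int_\R\bigl\{(1+|\nabla p|^2)|\gamma'|^2+F(\gamma)\bigr\}\id s\id y\\
 &\le(1+\delta^2)\,\Hd(K)\cdot2\int_a^b\sqrt{F+\kappa}\id\tau.
\end{align*}
We sum over the pieces and take $\kappa$ small to obtain the stated bound.

\smallskip\noindent
\textit{Step 3. The graphs.}
Fix $\nu\in S^{N-1}$.
Apply (T2) on $K$ to the indicator function of $\{\nabla\rho\cdot\nu=0\}$.
It shows that, for almost every slice $\ell$, we have $\nabla\rho\cdot\nu\ne0$ at all points of $K\cap\ell$.
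Fix such a slice.
For $z\in K\cap\ell$ and $s\in\R$, formula \eqref{W} gives
\[
 w_\eps(z+\eps s\nu)\to\gamma\bigl(s\,\nabla\rho(z)\cdot\nu\bigr),
\]
and the right-hand side runs through all of $[a,b]$ as $s$ varies.
For $z\in\ell\setminus K$ we have $w_\eps(z)\to1$.
This proves (H1).
For (H2), let $(z,\tau)$ be a cluster point of points of $\gr_\ell w_\eps$ as $\eps\to0$.
If $z\in K$, then $z\in\ell$ and $\tau\in[a,b]$.
If $z\notin K$, then $z\in\overline\ell$ and $\tau=1$.
In both cases $(z,\tau)$ is in the closure of $\gr_\ell\Theta$.
Hence $w_\eps\sg\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SUP}]
Take $\Xi_m$ from Lemma~\ref{APP}, and let $w_{m,\eps}$ be given by Lemma~\ref{REC} for $\Theta=\Xi_m$ and $\delta=1/m$.
Put
\[
 r_m(\eps)=d_D(w_{m,\eps},\Xi)+\Bigl|\int_\Omega\bigl(\alpha(w_{m,\eps})-\alpha_\Xi\bigr)\id\mu\Bigr|
 +\bigl(E^\eps_\sMM(w_{m,\eps})-E^0_\sMM(\Xi)\bigr)_+,
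\]
where the last term is $0$ if $E^0_\sMM(\Xi)=\infty$.
By the two lemmas, $\bar r_m:=\limsup_{\eps\to0}r_m(\eps)$ tends to $0$ as $m\to\infty$.
Choose $\eps_m\downarrow0$ such that $r_m(\eps)<\bar r_m+1/m$ for $\eps\le\eps_m$.
Set $w_\eps=w_{m,\eps}$ for $\eps_{m+1}<\eps\le\eps_m$, and $w_\eps=1$ for $\eps>\eps_1$.
This family has the required properties.
\end{proof}

\section{Singular limit of the Kobayashi--Warren--Carter energy}\label{SKWC}

We can now state and prove the main theorem.

\begin{theorem}\label{MAIN}
Let $\Omega$ be a bounded domain in $\R^N$, and let $\alpha$ and $F$ satisfy \eqref{HYP}.
Let $u\in BV(\Omega)$ and $\Xi\in\mathcal A_0$.
\begin{enumerate}
\item[(i)] (liminf inequality) If $u_\eps\in BV(\Omega)$ and $v_\eps\in H^1(\Omega)$ satisfy $u_\eps\to u$ in $L^1(\Omega)$ and $v_\eps\sg\Xi$, then
\[
 E^0_\KWC(u,\Xi)\le\liminf_{\eps\to0}E^\eps_\KWC(u_\eps,v_\eps).
\]
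\item[(ii)] (limsup inequality) There are Lipschitz functions $w_\eps$, $0<\eps<1$, such that $w_\eps\sg\Xi$ and
\[
 E^0_\KWC(u,\Xi)=\lim_{\eps\to0}E^\eps_\KWC(u,w_\eps).
\]
\end{enumerate}
The value $E^0_\KWC(u,\Xi)=\infty$ is allowed in both parts.
\end{theorem}

\begin{proof}
Since $\alpha_\Xi=\alpha(1)$ outside $\Sigma$, (T3) shows that
\[
 E^0_\KWC(u,\Xi)=\int_\Omega\alpha_\Xi\id|Du|+E^0_\sMM(\Xi).
\]
Part (i) is the sum of the two inequalities of Theorem~\ref{INF}.
For (ii), Theorem~\ref{SUP} with $\mu=|Du|$ gives $w_\eps\sg\Xi$ with $\limsup_{\eps\to0}E^\eps_\KWC(u,w_\eps)\le E^0_\KWC(u,\Xi)$.
By (i), the limit exists and equality holds.
\end{proof}

\begin{corollary}
Let $f\in L^2(\Omega)$ and $\lambda\ge0$.
For $u\in BV(\Omega)\cap L^2(\Omega)$, Theorem~\ref{MAIN} remains true when $\frac\lambda2\int_\Omega|u-f|^2\id\mathcal L^N$ is added to both energies.
\end{corollary}

\begin{proof}
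The added term is lower semicontinuous in $L^1(\Omega)$ by Fatou's lemma, and it is constant along the recovery sequence.
\end{proof}

The two remarks below relate these statements to \cite{GOSU}.
They are not used in the proofs above.

\begin{remark}[The formulation]
The hypotheses on $F$ in \cite[Theorem 14]{GOSU} are that $F\in C^1(\R)$ is non-negative, vanishes exactly at $1$, and satisfies $\liminf_{|v|\to\infty}F(v)>0$.
They imply our assumptions on $F$.
Two definitions need a comment.
\begin{enumerate}
\item[(i)] Formula \eqref{E0} is the one in the introduction of \cite{GOSU}.
In Section 5 of that paper the jump term is written over $J_u\cap\Sigma$ only.
The contribution of $J_u\setminus\Sigma$ has to be kept, as Theorem~\ref{INF} with $\Xi\equiv\{1\}$ shows.

\item[(ii)] We integrate $\alpha(v)$ against $|Du|$ using the precise representative of $v$.
This is the quantity that is sliced in the proofs of \cite{GOSU}.
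That paper also writes the weighted total variation as the supremum of $-\int u\operatorname{div}\varphi$ over $C^1_c$ fields with $|\varphi|\le\alpha(v)$ a.e.
The two expressions agree when $v$ is continuous, and in particular for $N=1$ and for the recovery sequences.

For discontinuous $v$ the supremum cannot be meant literally.
Let $N\ge2$, $\alpha(v)=v^2$ and $F(v)=(v-1)^2$.
Points have zero capacity, so there are $\zeta_\eps\in H^1(\R^N)$ with $0\le\zeta_\eps\le1$ and $\|\zeta_\eps\|_{H^1}\le\eps$ that equal $1$ on a dense open set.
Put $v_\eps=1-\zeta_\eps$.
Then $E^\eps_\sMM(v_\eps)\to0$, and $v_\eps\sg\{1\}$ because $\int_{\Omega_\nu}\sup_{\ell_x}\zeta_\eps^2\id x\le\eps^2$.
However, only $\varphi=0$ is admissible in the supremum, so the liminf inequality would fail for every smooth non-constant $u\in BV(\Omega)$.
\end{enumerate}
\end{remark}

\begin{remark}[The auxiliary theorems]
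Two further statements of \cite[Theorems 3 and 7]{GOSU} follow from the same arguments.
\begin{enumerate}
\item[(i)] Let $J\subset\Omega$ be countably $N-1$ rectifiable and let $j\ge0$ be $\Hd$-integrable on $J$.
Then $E^\eps_\sMM(v)+\int_J\alpha(v)j\id\Hd$ has the Gamma limit $E^0_\sMM(\Xi)+\int_J\alpha_\Xi\,j\id\Hd$.
The upper bound is Theorem~\ref{SUP} with $\mu=j\Hd\lfloor J$.
For the lower bound, take a subsequence as in the proof of Theorem~\ref{INF}.
By \eqref{UP}, the set of $z\in J$ with $\liminf_k\alpha(v_k(z))<\alpha_\Xi(z)$ misses almost every slice in each direction of $D$.
It is $\Hd$-null by (T2), and Fatou's lemma applies, even if $j$ is only measurable.

\item[(ii)] The family in Theorem~\ref{SUP} can be chosen so that $d_\nu(w_\eps,\Xi)\to0$ in every direction $\nu$ in which almost every slice of $\Xi$ is bounded.
By (T2), all directions qualify if $E^0_\sMM(\Xi)<\infty$ and $\liminf_{|v|\to\infty}F(v)>0$.
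The proof of Lemma~\ref{APP} gives $d_\nu(\Xi_m,\Xi)\to0$ in these directions.
So it suffices to show that $\sup_\nu d_\nu(w_\eps,\Theta)\to0$ in Lemma~\ref{REC}, and to add $\sup_\nu d_\nu(w_{m,\eps},\Xi_m)$ to $r_m(\eps)$.

Fix $R>1$.
Discard the slices that meet $\{|\rho|\le2L\eps\}$ in length at least $R\eps$, and those that meet $\{\rho=0,\ 0<\dist(\cdot,K)\le2\sqrt\eps\}$.
The first set has volume $O(\eps)$ in $\Omega$, and the second has $\Hd$-measure $o(1)$.
Hence the discarded slices have measure at most $C/R+o(1)$, uniformly in $\nu$.

On a remaining slice, take $z$ with $|\rho(z)|\le L\eps$ and $\dist(z,K)\le\sqrt\eps$; at all other points $w_\eps=1$ and $\Theta=\{1\}$.
Let $S$ be the segment of the slice within distance $4R\eps$ of $z$.
Since $|\rho|>2L\eps$ somewhere within distance $R\eps$ of $z$, we have $|\nabla\rho\cdot\nu|\ge L/R$ at a point of $S$.
For small $\eps$, uniform continuity gives $|\nabla\rho\cdot\nu|\ge L/(2R)$ on all of $S$, so $\rho(S)\supset[-L\eps,L\eps]$.
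The zero of $\rho$ on $S$ lies in $K$ by the choice of the slice, and therefore $\chi_\eps\ge1-8R\sqrt\eps$ on $S$.
Thus the two graphs over the slice are at distance $O(R\sqrt\eps)$.
Let $\eps\to0$ and then $R\to\infty$.
\end{enumerate}
\end{remark}

\end{document}
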